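\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,fullpage}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tS}{\widetilde S}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{An elementary construction of the Floquet eigenelements\\ of nonlocal equations with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Cloez, El Abdouni and Gabriel on the principal eigenvalue of time-periodic transport equations with an integral term.
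A single induction on a cone of bounded functions yields the eigenelements, their exponential stability and an explicit rate.
It uses neither spectral theory, nor compactness, nor Harris's theorem, and it needs only two estimates on the equation.
One of the original hypotheses turns out to be unnecessary.
\end{abstract}

{\footnotesize\noindent{\bf MSC2020:} 35B10, 35B40, 35R09, 47B65\par}

\section{Introduction}

This note is about the long time behaviour of the linear equation
\begin{equation}\label{eq:main}
\partial_t u(t,x)+\Div_x\big(u(t,x)\bv(t,x)\big)=\int_{\R^d}u(t,y)q(t,y,x)\,dy+a(t,x)u(t,x),\qquad x\in\R^d,
\end{equation}
whose coefficients $\bv$, $a$ and $q\geq0$ have a common period $T>0$ in time.
One may think of $u$ as the density of a population structured by a trait $x$, with fitness $a$ and mutation kernel $q$, observed in a frame that moves with the environment.

\medskip

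The principal eigenvalue problem asks for a nonnegative solution $e^{\lambda_Ft}f_t(x)$ with $f_t$ periodic, and whether it governs all other solutions.
It is treated in~\cite{Hess} for parabolic equations and in~\cite{RS} for nonlocal equations without drift.
With a drift and in dimension one, it was solved in~\cite{CG} for autonomous and in~\cite{ElA} for periodic coefficients.
Cloez, El Abdouni and Gabriel~\cite{CEG} then obtained a general theorem in every dimension.
Our purpose is to prove that theorem by a shorter and more elementary route.

\medskip

We write $B_R=B(0,R)$, $L^p=L^p(\R^d)$ and $\langle\phi,f\rangle=\int\phi f$, and we work under the assumptions below.
\begin{itemize}[leftmargin=14mm]
\item[\bf(H$\bv$)] The field $\bv$ belongs to $L^\infty_{\rm loc}(\R,W^{1,\infty}_{\rm loc}(\R^d))$, and $N:=\|\bv/(1+|x|)\|_\infty$ and $\nu:=\|\Div_x\bv\|_\infty$ are finite.
Its flow, given by $\partial_tX_{t,s}(x)=\bv(t,X_{t,s}(x))$ and $X_{s,s}(x)=x$, satisfies
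\[\Delta(R):=\sup_{x\in\R^d}\big|\{t\geq0:\ X_{t,0}(x)\in B_R\}\big|<\infty\qquad\text{for all }R>0.\]
\item[\bf(H$a$)] The function $a$ belongs to $L^\infty_{\rm loc}(\R\times\R^d)$, and for each $L>0$ there is $R_L>0$ such that $a(t,x)\leq-L$ for a.e.\ $(t,x)$ with $|x|\geq R_L$.
\item[\bf(H$q$)] The kernel $q$ belongs to $C_b(\R,L^\infty(\R^d,L^1(\R^d)))$, with norm $\hat q:=\sup_t\esssup_y\int q(t,y,x)\,dx$, and
\[\mu(\eta):=\sup_{|E|\leq\eta}\,\sup_t\,\esssup_y\int_Eq(t,y,x)\,dx\longrightarrow0\qquad\text{as }\eta\to0.\]
There is $r_0>0$ such that, for every $t$, $q(t,y,x)>0$ a.e.\ on $\{|x-y|<r_0\}$.
\end{itemize}
For the quantitative statement, the last condition is reinforced.
\begin{itemize}[leftmargin=14mm]
\item[\bf(H$q+$)] {\bf(H$q$)} holds, and there is $q_0>0$ such that, for every $t$, $q(t,y,x)\geq q_0$ a.e.\ on $\{|x-y|<r_0\}$.
\end{itemize}

The result also involves the adjoint equation
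\begin{equation}\label{eq:dual}
-\partial_t\varphi(t,x)=\bv(t,x)\cdot\nabla_x\varphi(t,x)+\int_{\R^d}\varphi(t,y)q(t,x,y)\,dy+a(t,x)\varphi(t,x).
\end{equation}
As in~\cite{CEG}, solutions of~\eqref{eq:main} and~\eqref{eq:dual} are those given by the Duhamel semiflow and its adjoint, which we recall in Section~\ref{sec:pde}.

\begin{thm}\label{thm:main}
Assume {\bf(H$\bv$)}, {\bf(H$a$)} and {\bf(H$q$)}.
There is exactly one triple made of a real number $\lambda_F$, a continuous $T$-periodic map $t\mapsto f_t\in L^1_+$ and a weak-$*$ continuous $T$-periodic map $t\mapsto\phi_t\in L^\infty_+$ such that $e^{\lambda_Ft}f_t$ solves~\eqref{eq:main}, $e^{-\lambda_Ft}\phi_t$ solves~\eqref{eq:dual}, and $\langle\phi_t,f_t\rangle=\|\phi_0\|_\infty=1$ for all $t$.

Moreover, there are $C\geq1$ and $\rho>0$ such that the solution $u$ of~\eqref{eq:main} issued from any $u_s\in L^1$ at any time $s\in\R$ obeys
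\begin{equation}\label{eq:conv}
\big\|e^{-\lambda_F(t-s)}u(t,\cdot)-\langle\phi_s,u_s\rangle f_t\big\|_1\leq Ce^{-\rho(t-s)}\big\|u_s-\langle\phi_s,u_s\rangle f_s\big\|_1\qquad\text{for all }t\geq s.
\end{equation}
Under {\bf(H$q+$)}, the constants $C$ and $\rho$ are explicit in terms of $d$, $T$, the local bounds of $|a|$ and the quantities named in the hypotheses.
\end{thm}

\begin{cor}\label{cor:main}
If in addition the coefficients do not depend on time, then neither do $f_t$ and $\phi_t$.
\end{cor}

These are Theorem~1.1 and Corollary~1.2 of~\cite{CEG}, with two differences.
First, hypothesis {\bf(H$q$)} of~\cite{CEG} also requires a positive lower bound on $\int_{B(x_0,r_1)}q(t,y,x)\,dy$ for $x\in B(x_0,r_0)$, for some $x_0$ and $r_1<r_0$. We do not need it.
Second, \cite{CEG} writes $\phi\in C(\R,L^\infty_+)$ without naming the topology.
The construction there gives weak-$*$ continuity, and Remark~\ref{rem:weak} shows that norm continuity is false in general.

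\medskip

The proof in~\cite{CEG}, the only one we know of in this generality, has three stages.
The eigenvectors come from the Dunford--Pettis theorem and a Krein--Rutman type argument.
The spectral gap comes from a theorem of Voigt~\cite{Voigt} and a study of the peripheral spectrum.
The rate comes from further bounds on $\phi_0$ and a Harris theorem of~\cite{FGM}.
Other general tools could replace parts of this scheme, at the price of their own proofs: the quasi-compactness criteria of~\cite{Hennion,Villemonais}, which give no explicit gap, or the non-conservative Harris theorems of~\cite{BCGM,CV23,ElA}, which assume a comparison of masses at all times.
A compact splitting also underlies the recent work~\cite{He} on systems on the circle.

Here the three stages become one: we show directly that the power method converges geometrically.
The ingredients have classical origins.
Subtracting a fixed function while staying in an invariant cone is Bowen's device for transfer operators~\cite[Chapter~1]{Bowen}; see also~\cite{Liverani} for such cones and~\cite{KKM} for explicit rates.
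Matching masses at the final time, so that no eigenvector is needed beforehand, is done in~\cite{CV16,BCG}, and sub-eigenfunctions play the same role as here in~\cite{BCGM,CV23}.
Our contribution is to combine these ideas into a criterion which involves a single time step, has a one-page proof, and is easy to check for~\eqref{eq:main} even when $q$ has no uniform lower bound.

Section~\ref{sec:op} proves the criterion and Section~\ref{sec:pde} applies it.
Apart from the standard well-posedness of~\eqref{eq:main}, no result from the literature is used.

\section{An operator theoretic result}\label{sec:op}

All sets are measurable, and inequalities between functions hold almost everywhere.
An operator $U$ on $L^1$ is positive if it preserves $L^1_+$, and $U^*$ denotes its adjoint on $L^\infty$.

\begin{thm}\label{thm:op}
Let $U$ be a positive operator on $L^1$ with $\|U\|\leq M$.
Suppose that there are sets $F\subset D$ of finite positive measure and constants $\kappa,c,\eta>0$ such that
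\begin{enumerate}[label={\rm(U\arabic*)},leftmargin=14mm]
\item\label{U1} $U\1_F\geq\kappa\1_F$ and $U^*\1_F\geq\kappa\1_F$,
\item\label{U2} $U^*\phi\geq c\,\big(\int_D\phi\big)\1_D$ for all $\phi\in L^\infty_+$,
\item\label{U3} $U^*\1_E\leq\kappa/4$ for all $E\subset\R^d$ with $|E\cap D|\leq\eta$.
\end{enumerate}
Then $\eps:=c\eta/(4M)$ is less than $1/4$, and there are $\Lambda\in[\kappa,M]$, $f_0\in L^1_+$ and $\phi_0\in L^\infty_+$ such that $Uf_0=\Lambda f_0$, $U^*\phi_0=\Lambda\phi_0$, $\langle\phi_0,f_0\rangle=1$ and
\begin{equation}\label{eq:gap}
\big\|\Lambda^{-n}U^nf-\langle\phi_0,f\rangle f_0\big\|_1\leq\frac{6M}{\kappa\eps^4}(1-\eps^2)^n\|f\|_1\qquad\text{for all }f\in L^1,\ n\geq0.
\end{equation}
\end{thm}

Condition~\ref{U3} is a non-conservative form of Doeblin's hypothesis, see~\cite[Section~V.5]{Doob}.

\begin{proof}
By~\ref{U1}, the set $E=F$ violates the bound in~\ref{U3}, so $\eta<|F|$.
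Taking $\phi=\1_F$ in~\ref{U2} gives $c|F|\leq M$.
Hence $\eps<1/4$.
We set $\zeta=1-\eps^2$ and consider the two closed cones
\[\cC=\big\{\phi\in L^\infty_+:\ \phi\geq\eps\|\phi\|_\infty\1_F\big\},\qquad
\cG=\Big\{g\in L^1_+:\ Ug\geq\kappa g,\ \int_Fg\geq\eps\|g\|_1\Big\}.\]
Note that $\1_F\in\cG$.

\medskip

\noindent{\it Step 1. The cones are invariant.}
Let $g\in\cG$. Then $U(Ug)\geq\kappa Ug$.
By~\ref{U3} with $E=D^c$ we have $\kappa\int_{D^c}g\leq\int_{D^c}Ug\leq\frac\kappa4\|g\|_1$, and therefore, by~\ref{U2},
\[\int_FUg\geq c|F|\int_Dg\geq\frac34c\eta\|g\|_1\geq\eps\|Ug\|_1.\]
Thus $U\cG\subset\cG$.

Now let $\phi\in\cC$ and $m=\eta^{-1}\int_D\phi$.
The set $E=\{\phi>m\}$ satisfies $|E\cap D|\leq\eta$ by Markov's inequality, and $\phi\leq m+\|\phi\|_\infty\1_E$.
So~\ref{U3} gives $\|U^*\phi\|_\infty\leq Mm+\frac\kappa4\|\phi\|_\infty$.
On $F$, we have $U^*\phi\geq c\eta m=4\eps Mm$ by~\ref{U2} and $U^*\phi\geq\eps\kappa\|\phi\|_\infty$ by~\ref{U1}.
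The average of these two lower bounds yields
\[U^*\phi\geq2\eps\|U^*\phi\|_\infty\1_F.\]
This is twice what membership of $\cC$ requires, and consequently
\begin{equation}\label{eq:room}
U^*\phi-b\1_F\in\cC\qquad\text{whenever }\phi\in\cC\text{ and }0\leq b\leq\eps\|U^*\phi\|_\infty.
\end{equation}

\medskip

\noindent{\it Step 2. Contraction.}
Fix $g\in\cG$ with $\|g\|_1=1$.
We prove by induction on $n$ that, for all $\phi,\psi\in\cC$,
\begin{equation}\label{eq:ind}
\langle\phi,U^ng\rangle=\langle\psi,U^ng\rangle=\sigma\quad\Longrightarrow\quad\|U^{*n}(\phi-\psi)\|_\infty\leq\eps^{-2}\zeta^n\sigma.
\end{equation}
For $n=0$, the definitions of the cones give $\sigma\geq\eps^2\|\phi\|_\infty$ and $\sigma\geq\eps^2\|\psi\|_\infty$, so both functions take their values in $[0,\eps^{-2}\sigma]$.
Assume~\eqref{eq:ind} at rank $n$, and let $\langle\phi,U^{n+1}g\rangle=\langle\psi,U^{n+1}g\rangle=\sigma$.
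The number $b=\eps\sigma/\|U^ng\|_1$ is at most $\eps\|U^*\phi\|_\infty$ and at most $\eps\|U^*\psi\|_\infty$.
By~\eqref{eq:room}, the functions $\phi'=U^*\phi-b\1_F$ and $\psi'=U^*\psi-b\1_F$ belong to $\cC$, and since $U^ng\in\cG$,
\[\langle\phi',U^ng\rangle=\langle\psi',U^ng\rangle=\sigma-b\int_FU^ng\leq\zeta\sigma.\]
As $\phi'-\psi'=U^*(\phi-\psi)$, the induction hypothesis applied to $\phi',\psi'$ gives~\eqref{eq:ind} at rank $n+1$.

Put $g_n=U^ng/\|U^ng\|_1$ and let $\|\chi\|_\infty\leq1$.
The function $\phi=2+\chi$ and the constant $\psi=2+\langle\chi,g_n\rangle$ take values in $[1,3]$, so they lie in $\cC$, and~\eqref{eq:ind} applies to them with $\sigma\leq3\|U^ng\|_1$.
Pairing with $f\in L^1$ and taking the supremum over $\chi$, we get
\begin{equation}\label{eq:key}
\big\|U^nf-\langle\1,U^nf\rangle g_n\big\|_1\leq3\eps^{-2}\zeta^n\|U^ng\|_1\|f\|_1.
\end{equation}

\medskip

\noindent{\it Step 3. The eigenelements.}
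We first use~\eqref{eq:key} with $g=\1_F/|F|$ and $f=Ug$.
After division by $\|U^{n+1}g\|_1\geq\kappa\|U^ng\|_1$, it gives $\|g_{n+1}-g_n\|_1\leq3M\kappa^{-1}\eps^{-2}\zeta^n$.
So $g_n$ converges to some $f_0\in\cG$ of norm one.
Passing to the limit in $Ug_n=\|Ug_n\|_1g_{n+1}$, we find $Uf_0=\Lambda f_0$ with $\Lambda=\|Uf_0\|_1\in[\kappa,M]$.

We then use~\eqref{eq:key} with $g=f_0$. In terms of $\psi_n=\Lambda^{-n}U^{*n}\1$, it reads
\begin{equation}\label{eq:key2}
\big\|\Lambda^{-n}U^nf-\langle\psi_n,f\rangle f_0\big\|_1\leq3\eps^{-2}\zeta^n\|f\|_1.
\end{equation}
Since $\langle\psi_j,f_0\rangle=1$ for all $j$, pairing the function on the left with $\psi_1$ gives $\langle\psi_{n+1}-\psi_n,f\rangle$.
Hence $\|\psi_{n+1}-\psi_n\|_\infty\leq3M\kappa^{-1}\eps^{-2}\zeta^n$, and $\psi_n$ converges to some $\phi_0\in L^\infty_+$ with
\[U^*\phi_0=\Lambda\phi_0,\qquad\langle\phi_0,f_0\rangle=1,\qquad\|\phi_0-\psi_n\|_\infty\leq3M\kappa^{-1}\eps^{-4}\zeta^n.\]
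Together with~\eqref{eq:key2}, this proves~\eqref{eq:gap}.
\end{proof}

\section{Application to the time-periodic equation}\label{sec:pde}

We first fix the notation for the solution operators.
By {\bf(H$\bv$)}, Gr\"onwall's lemma and Liouville's formula, the flow and its Jacobian $J_{t,s}=\det\nabla_xX_{t,s}$ satisfy, for all $s,t\in\R$,
\begin{equation}\label{eq:flow}
1+|X_{t,s}(x)|\leq e^{N|t-s|}(1+|x|),\qquad e^{-\nu|t-s|}\leq J_{t,s}\leq e^{\nu|t-s|}.
\end{equation}
In particular the flow preserves null sets.
When $q=0$, Equations~\eqref{eq:main} and~\eqref{eq:dual} are solved by the mutually adjoint operators
\[V_{t,s}f(x)=f(X_{s,t}(x))J_{s,t}(x)e^{\int_s^ta(\tau,X_{\tau,t}(x))d\tau},\qquad
V^*_{s,t}\phi(y)=\phi(X_{t,s}(y))e^{\int_s^ta(\tau,X_{\tau,s}(y))d\tau}.\]
The integral term $\cB_tf(x)=\int f(y)q(t,y,x)\,dy$ is a positive perturbation of norm at most $\hat q$.
As usual (see~\cite[Section~VI.9]{EN}), Picard iteration in the Duhamel formula
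\begin{equation}\label{eq:Duhamel}
S_{t,s}f=V_{t,s}f+\int_s^tV_{t,\tau}\cB_\tau S_{\tau,s}f\,d\tau
\end{equation}
defines a unique strongly continuous semiflow $(S_{t,s})_{t\geq s}$ on $L^1$.
With $\bar a=\max(0,\esssup a)$ and $\omega=\bar a+\hat q$, it satisfies
\[S_{t,\tau}S_{\tau,s}=S_{t,s},\qquad S_{t+T,s+T}=S_{t,s},\qquad S_{t,s}\geq V_{t,s}\geq0,\qquad\|S_{t,s}\|\leq e^{\omega(t-s)}.\]
We denote by $S^*_{s,t}$ the adjoint of $S_{t,s}$.
The solutions of~\eqref{eq:main} and~\eqref{eq:dual} are the functions such that $u(t)=S_{t,s}u(s)$ and $\varphi(s)=S^*_{s,t}\varphi(t)$ for $t\geq s$.
Theorem~\ref{thm:op} will be applied to a power of $S=S_{T,0}$.

\subsection{Preliminary lemmas}

The first lemma provides both~\ref{U1} and~\ref{U2}.
Since $q$ may have no positive lower bound, we discard a small part of the ball, as in the classical construction of small sets for Markov chains~\cite{Orey}.
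Condition~\ref{U3} tolerates this loss.

\begin{lem}\label{lem:lower}
Assume {\bf(H$\bv$)}, {\bf(H$a$)} and {\bf(H$q$)}.
For all $t,R,\eta>0$, there are $c>0$ and $D\subset B_R$ with $|B_R\setminus D|\leq\eta$ such that
\[S_{t,0}f\geq c\Big(\int_Df\Big)\1_D\quad\text{and}\quad S^*_{0,t}\phi\geq c\Big(\int_D\phi\Big)\1_D\qquad\text{for all }f\in L^1_+,\ \phi\in L^\infty_+.\]
Under {\bf(H$q+$)}, the constant $c$ is given by~\eqref{eq:c} with $\delta=q_0$.
\end{lem}

\begin{proof}
The two inequalities are dual to each other, so we prove the first.

\medskip

\noindent{\it Step 1. A chain of short jumps.}
Let $B=B_{R+r_0}$, $R'=(1+R+r_0)e^{Nt}$ and $\alpha=\|a\|_{L^\infty(\R\times B_{R'})}$.
Fix an integer $n\geq2$ with $nr_0\geq\max(8R,4NR't)$, and set $h=t/n$ and $t_i=ih$.
By~\eqref{eq:flow}, a characteristic that meets $B$ during $[0,t]$ stays in $B_{R'}$ on this interval, with speed at most $NR'$.
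It therefore moves by at most $r_0/4$ in time $h$.
Inserting $S_{\tau,s}\geq V_{\tau,s}$ in~\eqref{eq:Duhamel}, we obtain for $1\leq i\leq n$, $f\geq0$ and a.e.\ $x\in B$
\[S_{t_i,t_{i-1}}f(x)\geq he^{-(\alpha+\nu)h}\int_Bp_i(y,x)f(y)\,dy,\qquad
p_i(y,x)=\frac1h\int_{t_{i-1}}^{t_i}q\big(\tau,X_{\tau,t_{i-1}}(y),X_{\tau,t_i}(x)\big)\,d\tau.\]
Composing these bounds gives, with $z_0=y$ and $z_n=x$,
\begin{equation}\label{eq:chain}
S_{t,0}f(x)\geq h^ne^{-(\alpha+\nu)t}\int_Bp(y,x)f(y)\,dy,\qquad
p(y,x)=\int_{B^{n-1}}\prod_{i=1}^np_i(z_{i-1},z_i)\,dz_1\cdots dz_{n-1}.
\end{equation}
On $G=\{(y,x)\in B^2:|x-y|<r_0/2\}$, the two space arguments of $q$ in $p_i$ are less than $r_0$ apart.
Hence $p_i>0$ a.e.\ on $G$, and $p_i\geq q_0$ a.e.\ on $G$ under {\bf(H$q+$)}.

\medskip

\noindent{\it Step 2. Most chains have no weak link.}
Let $\beta=|B_{r_0/8}|$.
Since $G$ has finite measure, we can choose $\delta>0$ so small that
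\begin{equation}\label{eq:Z}
Z=\Big\{(y,x)\in G:\ \min_ip_i(y,x)<\delta\Big\}\qquad\text{satisfies}\qquad|Z|\leq\frac{\beta\min(\beta,\eta)}{4n}.
\end{equation}
Under {\bf(H$q+$)} the choice $\delta=q_0$ works, as $|Z|=0$.
Define
\[\ell(x)=|\{z:(x,z)\in Z\}|+|\{z:(z,x)\in Z\}|,\qquad D=\Big\{x\in B_R:\ \ell(x)\leq\frac\beta{2n}\Big\}.\]
As $\int\ell=2|Z|$, Markov's inequality gives $|B_R\setminus D|\leq\eta$.

Let $x,y\in D$, and draw $z_1,\dots,z_{n-1}$ independently, with $z_i$ uniform in the ball of radius $r_0/8$ centred at $y+\frac in(x-y)$.
Since $|x-y|/n<r_0/4$, every link $(z_{i-1},z_i)$ lies in $G$.
The probability that it lies in $Z$ is at most $\ell(y)/\beta$ if $i=1$, at most $\ell(x)/\beta$ if $i=n$, and at most $|Z|/\beta^2$ otherwise.
None of these numbers exceeds $1/(2n)$, so with probability at least $1/2$ no link lies in $Z$.
Thus $p\geq\frac12\beta^{n-1}\delta^n$ on $D\times D$, and~\eqref{eq:chain} proves the lemma with
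\begin{equation}\label{eq:c}
c=\tfrac12\beta^{n-1}(h\delta)^ne^{-(\alpha+\nu)t}.\qedhere
\end{equation}
\end{proof}

The second lemma provides~\ref{U3}.
Its proof condenses the estimates that serve in~\cite[Lemma~3.2]{CEG} to obtain weak compactness.

\begin{lem}\label{lem:upper}
Assume {\bf(H$\bv$)}, {\bf(H$a$)} and {\bf(H$q$)}.
For every $\kappa_0>0$, there are an integer $k\geq1$ and numbers $R\geq1$ and $\eta_0>0$, all explicit, such that
\[S^*_{0,kT}\1_E\leq\kappa_0^k/4\qquad\text{whenever }|E\cap B_R|\leq\eta_0.\]
\end{lem}

\begin{proof}
Choose $L>0$ with $e^{-LT}\leq\kappa_0/2$, then $k$ with $2^k\geq8e^{(L+\bar a)\Delta(R_L)}$, and set $t=kT$.
Since $a\leq-L+(L+\bar a)\1_{B_{R_L}}$, we have
\[V^*_{0,t}\1\leq e^{-Lt+(L+\bar a)\Delta(R_L)}\leq\kappa_0^k/8.\]
Let $L'>0$ and $R=(1+R_{L'})e^{Nt}$.
By~\eqref{eq:flow}, a characteristic that is outside $B_R$ at time $t$ avoids $B_{R_{L'}}$ during $[0,t]$.
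For $0\leq\tau\leq t$ and $|E\cap B_R|\leq\eta_0$, it follows that
\[V^*_{\tau,t}\1_E\leq e^{-L'(t-\tau)}+e^{\bar at}\1_{X_{\tau,t}(E\cap B_R)},\qquad\text{so}\qquad
\cB_\tau^*V^*_{\tau,t}\1_E\leq\hat qe^{-L'(t-\tau)}+e^{\bar at}\mu(e^{\nu t}\eta_0).\]
Pairing~\eqref{eq:Duhamel} with $\1_E$, for $s=0$ and arbitrary $f\geq0$, we deduce
\[S^*_{0,t}\1_E\leq\frac{\kappa_0^k}8+\frac{\hat qe^{\omega t}}{L'}+te^{(\omega+\bar a)t}\mu(e^{\nu t}\eta_0).\]
We take $L'$ large and $\eta_0$ small, so that each of the last two terms is at most $\kappa_0^k/16$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\noindent{\it Step 1. The criterion applies.}
Let $\gamma=|B_1|/3$. We make three successive choices.
\begin{itemize}[itemsep=0pt]
\item Lemma~\ref{lem:lower} with parameters $(T,1,\gamma)$ gives a constant $c_0$ and a set $D_0\subset B_1$. We set $\kappa_0=c_0\gamma$.
\item Lemma~\ref{lem:upper} with this $\kappa_0$ gives $k$, $R$ and $\eta_0$. We set $\eta=\min(\eta_0/2,\gamma)$.
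\item Lemma~\ref{lem:lower} with parameters $(kT,R,\eta)$ gives a constant $c$ and a set $D\subset B_R$.
\end{itemize}
Let $U=S^k=S_{kT,0}$, $M=e^{\omega kT}$, $\kappa=\kappa_0^k$ and $F=D_0\cap D$.
Then $|F|\geq\gamma$, so $S\1_F$ and $S^*\1_F$ are both at least $c_0|F|\1_{D_0}\geq\kappa_0\1_F$, and~\ref{U1} follows by iteration.
Condition~\ref{U2} holds by the choice of $D$.
Condition~\ref{U3} holds because $|E\cap D|\leq\eta$ implies $|E\cap B_R|\leq2\eta\leq\eta_0$.

Let $\eps,\Lambda,f_0,\phi_0$ be given by Theorem~\ref{thm:op}.
We rescale $f_0$ and $\phi_0$ so that $\|\phi_0\|_\infty=\langle\phi_0,f_0\rangle=1$, which does not change the projection $\Pi f=\langle\phi_0,f\rangle f_0$.

\medskip

\noindent{\it Step 2. Existence.}
Set $\lambda_F=(\log\Lambda)/(kT)$, $\tS_{t,s}=e^{-\lambda_F(t-s)}S_{t,s}$ and $\tS=\tS_{T,0}$.
By~\eqref{eq:gap}, $\tS^{kn}\to\Pi$ in operator norm, so $\tS$ commutes with $\Pi$.
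Hence $\tS\Pi=\Pi\tS=\Pi\tS\Pi=\theta\Pi$, where $\theta=\langle\phi_0,\tS f_0\rangle\geq0$.
From $\tS^kf_0=f_0$ we get $\theta=1$, that is, $\tS f_0=f_0$ and $\tS^*\phi_0=\phi_0$.
The functions
\[f_t=\tS_{t,iT}f_0,\qquad\phi_t=\tS^*_{t,jT}\phi_0\qquad(i,j\in\mathbb Z,\ iT\leq t\leq jT)\]
therefore do not depend on $i$ and $j$.
They are nonnegative and $T$-periodic, and they satisfy $f_t=\tS_{t,s}f_s$ and $\phi_s=\tS^*_{s,t}\phi_t$ for $t\geq s$.
These are the required equations, and they imply that $\langle\phi_t,f_t\rangle$ is constant, equal to $1$.
The continuity statements follow from the strong continuity of the semiflow.

\medskip

\noindent{\it Step 3. Convergence.}
Let $K=M/\kappa\geq1$. For $0\leq t-s\leq kT$ we have $\|\tS_{t,s}\|\leq(M/\Lambda)^{(t-s)/(kT)}\leq K$.
With $w=u_s-\langle\phi_s,u_s\rangle f_s$, the left-hand side of~\eqref{eq:conv} is $\|\tS_{t,s}w\|_1$.
Let $s'$ be the first multiple of $kT$ in $[s,\infty)$.
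If $t<s'$, then $\|\tS_{t,s}w\|_1\leq K\|w\|_1$.
Otherwise we write
\[\tS_{t,s}w=\tS_{t,s'+nkT}\,\tS^{kn}\,\tS_{s',s}w,\qquad n=\Big\lfloor\frac{t-s'}{kT}\Big\rfloor\geq\frac{t-s}{kT}-2.\]
Since $\langle\phi_0,\tS_{s',s}w\rangle=\langle\phi_s,w\rangle=0$, the bound~\eqref{eq:gap} gives $\|\tS_{t,s}w\|_1\leq6K^3\eps^{-4}e^{-\eps^2n}\|w\|_1$.
As $6e^{2\eps^2}<7$, in both cases~\eqref{eq:conv} holds with
\[C=\frac{7M^3}{\kappa^3\eps^4},\qquad\rho=\frac{\eps^2}{kT},\qquad\text{where}\quad\eps=\frac{c\eta}{4M}.\]
Under {\bf(H$q+$)}, every constant chosen in Step~1 is explicit, hence so are $C$ and $\rho$.

\medskip

\noindent{\it Step 4. Uniqueness.}
Let $D_j$ be the set given by Lemma~\ref{lem:lower} with parameters $(T,j,1/j)$.
For large $j$ we have $\int_{D_j}\phi_0\geq\int_{B_j}\phi_0-1/j>0$, so $\phi_0=\tS^*\phi_0$ is positive on $D_j$.
Letting $j\to\infty$ shows that $\phi_0>0$ almost everywhere.

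If $(\lambda,g_t,\psi_t)$ is another triple as in the theorem, then $Sg_0=e^{\lambda T}g_0$ and $S^*\psi_0=e^{\lambda T}\psi_0$.
Since $\langle\phi_0,g_0\rangle>0$, pairing the first identity with $\phi_0$ gives $\lambda=\lambda_F$.
Then $\tS^{kn}\to\Pi$ yields $g_0=\langle\phi_0,g_0\rangle f_0$ and $\psi_0=\langle\psi_0,f_0\rangle\phi_0$, and the normalization forces $\psi_0=\phi_0$ and $g_0=f_0$.
The equations and the periodicity extend these equalities to all times.\qed

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For each integer $j\geq1$, Theorem~\ref{thm:main} applies with the period $T/j$, and by uniqueness it gives the same triple.
So $f_t$ and $\phi_t$ have arbitrarily small periods, and they are constant by continuity.
\end{proof}

We close with two remarks on the statement. Neither is used above.

\begin{rem}
Under {\bf(H$q$)} alone, the only implicit quantity in the proof is $\delta$ in~\eqref{eq:Z}, and it can be read off the distribution function of $q$.
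Indeed, where $p_i<\delta$, the integrand defining $p_i$ is below $2\delta$ on at least half of $[t_{i-1},t_i]$.
By~\eqref{eq:flow},
\[|Z|\leq\frac{2e^{\nu h}}h\,\big|\big\{(\tau,y,x)\in[0,t]\times B_{R'}\times B_{R'}:\ |x-y|<r_0,\ q(\tau,y,x)<2\delta\big\}\big|.\]
\end{rem}

\begin{rem}\label{rem:weak}
The map $t\mapsto\phi_t$ need not be continuous for the norm of $L^\infty$.
Take $d=T=1$, $\bv=1$ and $q(t,y,x)=\1_{|x|<1}+\1_{|x-y|<1}$.
Let $\chi$ be $1$-periodic, equal to $1$ on $[0,\frac12)$ and to $\frac12$ on $[\frac12,1)$, and set
\[\psi_t(x)=\frac{\chi(x-t)}{1+x^2},\qquad a(t,x)=\frac{2x}{1+x^2}-\frac{\cB_t^*\psi_t(x)}{\psi_t(x)}.\]
Since $\pi/4\leq\cB_t^*\psi_t\leq4$, all the hypotheses hold, including {\bf(H$q+$)} and the additional one of~\cite{CEG}.
The function $\psi$ is smooth along the characteristics and satisfies $-(\partial_t+\partial_x)\psi=\cB_t^*\psi+a\psi$ on them, so it solves~\eqref{eq:dual}.
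Thus $e^{\lambda_Ft}\langle\psi_t,f_t\rangle$ is a positive constant.
Periodicity forces $\lambda_F=0$, and uniqueness gives $\phi_t=\psi_t$.
But $\|\psi_t-\psi_0\|_\infty=\frac12$ for all $t\in(0,\frac12)$.
\end{rem}

\begin{thebibliography}{99}
\small

\bibitem{BCG} V.~Bansaye, B.~Cloez and P.~Gabriel. Ergodic behavior of non-conservative semigroups via generalized Doeblin's conditions. {\it Acta Appl. Math.} 166 (2020), 29--72.

\bibitem{BCGM} V.~Bansaye, B.~Cloez, P.~Gabriel and A.~Marguet. A non-conservative Harris ergodic theorem. {\it J. Lond. Math. Soc.} 106 (2022), 2459--2510.

\bibitem{Bowen} R.~Bowen. {\it Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}. Lecture Notes in Math. 470, Springer, 1975.

\bibitem{CV16} N.~Champagnat and D.~Villemonais. Exponential convergence to quasi-stationary distribution and $Q$-process. {\it Probab. Theory Related Fields} 164 (2016), 243--283.

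\bibitem{CV23} N.~Champagnat and D.~Villemonais. General criteria for the study of quasi-stationarity. {\it Electron. J. Probab.} 28 (2023).

\bibitem{CEG} B.~Cloez, A.~El Abdouni and P.~Gabriel. The principal eigenvalue problem for time-periodic nonlocal equations with drift. arXiv:2409.01868, 2024.

\bibitem{CG} B.~Cloez and P.~Gabriel. On an irreducibility type condition for the ergodicity of nonconservative semigroups. {\it C. R. Math.} 358 (2020), 733--742.

\bibitem{Doob} J.~L.~Doob. {\it Stochastic Processes}. Wiley, 1953.

\bibitem{ElA} A.~El Abdouni. Harris's method for non-conservative periodic semiflows and application to some non-local PDEs. arXiv:2310.16479, 2023.

\bibitem{EN} K.-J.~Engel and R.~Nagel. {\it One-Parameter Semigroups for Linear Evolution Equations}. Springer, 2000.

\bibitem{FGM} C.~Fonte Sanchez, P.~Gabriel and S.~Mischler. On the Krein--Rutman theorem and beyond. arXiv:2305.06652, 2023.

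\bibitem{He} B.~He. Principal profiles, characteristic communication and critical asymptotics for cooperative nonlocal systems on the circle. arXiv:2610.36851, 2026.

\bibitem{Hennion} H.~Hennion. Quasi-compactness and absolutely continuous kernels, applications to Markov chains. arXiv:math/0606680, 2006.

\bibitem{Hess} P.~Hess. {\it Periodic-Parabolic Boundary Value Problems and Positivity}. Longman, 1991.

\bibitem{KKM} A.~Korepanov, Z.~Kosloff and I.~Melbourne. Explicit coupling argument for non-uniformly hyperbolic transformations. {\it Proc. Roy. Soc. Edinburgh Sect. A} 149 (2019), 101--130.

\bibitem{Liverani} C.~Liverani. Decay of correlations. {\it Ann. of Math.} 142 (1995), 239--301.

\bibitem{Orey} S.~Orey. {\it Lecture Notes on Limit Theorems for Markov Chain Transition Probabilities}. Van Nostrand Reinhold, 1971.

\bibitem{RS} N.~Rawal and W.~Shen. Criteria for the existence and lower bounds of principal eigenvalues of time periodic nonlocal dispersal operators and applications. {\it J. Dynam. Differential Equations} 24 (2012), 927--954.

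\bibitem{Villemonais} D.~Villemonais. Quasi-compactness for dominated kernels with application to quasi-stationary distribution theory. arXiv:2510.19573, 2025.

\bibitem{Voigt} J.~Voigt. A perturbation theorem for the essential spectral radius of strongly continuous semigroups. {\it Monatsh. Math.} 90 (1980), 153--161.

\end{thebibliography}

\end{document}
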